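\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Pin}{\mathcal{P}_{\infty}}
\newcommand{\Pbar}{\overline{\mathcal{P}}_{\infty}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\bn}{\mathbf{n}}

\title{Gibbs Partitions as the Equilibria of Binary Mass Exchange,
Riemann-Liouville Conservation Laws, and a Mittag-Leffler Formula
for Domains of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
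Gnedin and Pitman identified the Gibbs partitions of type $\alpha\in(0,1)$ with the mixtures of the laws $\PD(\alpha|y)$ of a stable subordinator conditioned on its total mass. We show that this whole class is the set of equilibria of one elementary Markov process, and we determine the long time behaviour of that process from every initial state. At each step two size-biased masses are pooled and divided again in $\mathrm{Beta}(1-\alpha,1-\alpha)$ proportions. The invariant laws are exactly the Gibbs laws of type $\alpha$. Uniformly over all initial mass partitions $x$, the law at a large time $t$ is close to the extreme Gibbs law with local time
\[
\frac{(2t)^{1-\alpha}}{\Gamma(1+\alpha)}\sum_{i}x_i\,\mathrm{E}_{1,2-\alpha}(-2tx_i),
\]
where $\mathrm{E}_{1,2-\alpha}$ is a Mittag-Leffler function. Hence the process converges if and only if $x$ has an $\alpha$-diversity, and every stable Poisson-Kingman law describes a large system of initially equal masses observed at a random time. The proof combines an entropy identity for sampled partitions with an approximate conservation law for a Riemann-Liouville integral. We also prove the analogue, for stable subordinators, of Vershik's uniqueness conjecture for split-and-merge chains. In the Brownian case the exchange is Kac's random rotation.
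\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60C05, 60J25; secondary 60G09, 60K35, 33E12.

\noindent\emph{Keywords:} Gibbs partitions, invariant measures, local time, Mittag-Leffler functions, split-and-merge chains, stable Poisson-Kingman distributions.

\section{Introduction}

Independent sampling from a random sequence of masses produces an exchangeable random partition of $[n]:=\{1,\ldots,n\}$. Its law is given by the exchangeable partition probability function (EPPF) $p(n_1,\ldots,n_k)$, the probability of any one partition with block sizes $n_1,\ldots,n_k$. The classical examples use the excursion lengths of a Bessel process of dimension $2-2\alpha$, or equivalently the normalized jumps of a stable subordinator of index $\alpha$. They lead to the two-parameter Poisson-Dirichlet laws $\PD(\alpha,\theta)$ of \cite{PY97}, whose EPPF's have the product form
\begin{equation}\label{gibbs}
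p(n_1,\ldots,n_k)=V_{n,k}\prod_{j=1}^{k}(1-\alpha)_{n_j-1},\qquad n=n_1+\cdots+n_k,
\end{equation}
where $(a)_n=\Gamma(a+n)/\Gamma(a)$. An exchangeable partition of $\mathbb{N}$ satisfying \eqref{gibbs} for some array $(V_{n,k})$ is called a \emph{Gibbs partition of type} $\alpha$.

Throughout, $\alpha\in(0,1)$ is fixed and $V$ is a $\mathrm{Beta}(1-\alpha,1-\alpha)$ variable. We write
\[
\Pbar=\Big\{x=(x_1,x_2,\ldots):x_1\ge x_2\ge\cdots\ge0,\ \sum_{i\ge1}x_i\le1\Big\},
\qquad x_0:=1-\sum_{i\ge 1}x_i ,
\]
and call $x_0$ the dust. This space is compact in the product topology. On the subspace $\Pin=\{x:x_0=0\}$ that topology agrees with the $\ell^1$ topology. Sums over $i,j$ run over positive integers. Constants $C$ may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\subsection{Preliminaries on Poisson-Kingman distributions and split-and-merge chains}

Let $S_\alpha$ have Laplace transform $e^{-\lambda^\alpha}$ and density $f_\alpha$. Let $\PD(\alpha|y)$ be the law of the ranked normalized jumps, up to time one, of the corresponding subordinator given $S_\alpha=y$. The stable Poisson-Kingman laws are the mixtures $\PK_\alpha(\gamma)=\int\PD(\alpha|y)\gamma(dy)$. It is convenient to index by the local time $s=y^{-\alpha}$ and to add the two endpoints:
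\[
\Q_s:=\PD(\alpha|s^{-1/\alpha})\quad(0<s<\infty),\qquad
\Q_0:=\delta_{(1,0,0,\ldots)},\qquad \Q_\infty:=\delta_{(0,0,\ldots)} .
\]
For $x\in\Pbar$ and $q\ge0$ put
\begin{equation}\label{DZ}
D_q(x):=x_0+\sum_i x_ie^{-qx_i},\qquad
Z_q(x):=\int_0^qD_r(x)\,dr=qx_0+\sum_i(1-e^{-qx_i}).
\end{equation}
These are the expected unseen mass and the expected number of blocks in a sample of Poisson$(q)$ size. We say that $x$ has \emph{$\alpha$-diversity} $S(x)\in[0,\infty]$ if $q^{-\alpha}Z_q(x)\to S(x)$ as $q\to\infty$. For $x\in\Pin$ this is equivalent, by Karamata's theorem, to $\Gamma(1-\alpha)\epsilon^{\alpha}|\{i:x_i\ge\epsilon\}|\to S(x)$ as $\epsilon\to0$. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem 12]{GP06} A law $\mu$ on $\Pbar$ has an EPPF of the form \eqref{gibbs} if and only if $\mu=\int_{[0,\infty]}\Q_s\,\nu(ds)$ for a probability measure $\nu$.
\item[(F2)] \cite{Pit03,Pit06} Under $\Q_s$ one has $S(x)=s$ almost surely.
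\item[(F3)] \cite{Pit03} For $0<s<\infty$ and $y=s^{-1/\alpha}$, the mean under $\Q_s$ of the measure $\sum x_{i_1}\cdots x_{i_k}\delta_{(x_{i_1},\ldots,x_{i_k})}$, summed over distinct indices, has density
\[
\Big(\frac{\alpha s}{\Gamma(1-\alpha)}\Big)^{k}(u_1\cdots u_k)^{-\alpha}\,
\frac{f_\alpha(y(1-u_1-\cdots-u_k))}{f_\alpha(y)} .
\]
\end{enumerate}

Ho, James and Lau \cite{HJL} study these laws through the Riemann-Liouville operators
\[
(I_+^{\nu}f)(\tau)=\frac1{\Gamma(\nu)}\int_0^\tau(\tau-q)^{\nu-1}f(q)\,dq
\]
and through fragmentation operations. They point out that, although formulas are available for every mixing law $\gamma$, it is generally unclear how $\PK_\alpha(\gamma)$ should be interpreted, and they give interpretations for particular choices. We look for a single mechanism that produces all of these laws and no others.

The model for such a statement is a conjecture of Vershik, recorded in \cite{Tsi}. Pick two masses by size-biased sampling; merge them if they are different, and split the mass uniformly if the same one was picked twice. The conjecture was that $\PD(0,1)$ is the only invariant law. After partial results in \cite{Tsi,MZZ,Pit02}, it was proved by Diaconis, Mayer-Wolf, Zeitouni and Zerner \cite{DMZZ} using characters of the symmetric group, and again by Schramm \cite{Sch} using a coupling. Both proofs rely on there being few small masses. For instance, \cite{DMZZ} needs $\sum_ix_i^{c}$ to be integrable for some $c<1/2$, which fails for the Gibbs laws once $\alpha\ge1/2$.

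The case $\alpha>0$ is raised in the concluding remarks of \cite{MZZ}. For each fixed $(\alpha,\theta)$, Bertoin \cite{Ber08} constructed a fragmentation-coalescence process, with non-binary transitions, whose equilibrium is $\PD(\alpha,\theta)$. There are also diffusions with this equilibrium \cite{Pet,FS}. Reversible laws of binary coagulation-fragmentation dynamics are studied in \cite{DGG,Han}. We know of no earlier classification of invariant laws, or of their domains of attraction, for binary dynamics with stable equilibria.

\subsection{Outline}

Our main object is the following \emph{exchange process} $(X_t)_{t\ge0}$ on $\Pin$. At the times of a rate one Poisson process, pick two masses independently by size-biased sampling. If they are different, say $x_i$ and $x_j$, replace them by
\begin{equation}\label{move}
V(x_i+x_j)\quad\text{and}\quad(1-V)(x_i+x_j),
\end{equation}
using a fresh copy of $V$, and rank again. Moves of this kind are familiar from energy exchange models with finitely many particles \cite{Kac,KMP,GKS}. Here there are infinitely many masses, and the small ones move very rarely. We carry out for this process the programme that is classical for the symmetric exclusion process \cite[Chapter VIII]{Lig}: find all invariant laws, and then their domains of attraction.

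\subsubsection{Gibbs partitions as invariant laws}
Theorem~\ref{thm:inv} states that the invariant laws are exactly the Gibbs laws of type $\alpha$. No regularity or moment assumption is made. In particular, one process leaves every $\PD(\alpha,\theta)$ and every $\PK_\alpha(\gamma)$ invariant.

\subsubsection{Fractional integrals, Mittag-Leffler functions and domains of attraction}
Let $\mathrm{E}_{1,b}(z)=\sum_{\ell\ge0}z^\ell/\Gamma(\ell+b)$, and define the \emph{local time at resolution} $\tau$ by
\begin{equation}\label{Stau}
\cS_\tau(x):=\frac{(I_+^{1-\alpha}D_\cdot(x))(\tau)}{\Gamma(1+\alpha)}
=\frac{\tau^{1-\alpha}}{\Gamma(1+\alpha)}\sum_ix_i\,\mathrm{E}_{1,2-\alpha}(-\tau x_i),
\end{equation}
the second form being valid on $\Pin$. Our main result, Theorem~\ref{thm:main}, says that for large $t$ the law of $X_t$ is close to $\Q_s$ with $s=\cS_{2t}(X_0)$, uniformly over \emph{all} initial states. Every move preserves the $\alpha$-diversity, but this alone says nothing about the limit, because $S$ is nowhere continuous. The main step is to find a continuous quantity that is almost conserved over arbitrarily long times. Corollary~\ref{cor:time} then answers the question of interpretation: the conditioning variable $y$ in $\PD(\alpha|y)$ is a time, and $\gamma$ is the law of the moment of observation.

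\subsubsection{Split-and-merge with a stable equilibrium}
If merging and splitting are performed separately, the rates select a single local time. Theorem~\ref{thm:sm} shows that each $\PD(\alpha|y)$ is the unique invariant law of such a chain and attracts every initial state.

\medskip
Section~\ref{sec:inv} classifies the invariant laws, and Section~\ref{sec:cons} proves the conservation law. Section~\ref{sec:main} combines the two and treats the Brownian case. Section~\ref{sec:sm} concerns split-and-merge.

\section{Invariant laws of the exchange process}\label{sec:inv}

To take limits we extend the process to $\Pbar$, treating dust as made of masses of size zero. Let $x^{ij}$ be the result of \eqref{move}. Let $x^{i}$ be the result of replacing $x_i$ by $Vx_i$ and $(1-V)x_i$. The generator is
\begin{equation}\label{gen}
\G f(x)=\sum_{i\ne j}x_ix_j\,\E[f(x^{ij})-f(x)]+2x_0\sum_ix_i\,\E[f(x^{i})-f(x)] .
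\end{equation}
It has the form $\G=Q-I$ for a Markov kernel $Q$, and $\mu$ is invariant if and only if $\mu Q=\mu$. The dust $x_0$ is conserved.

\subsection{Sampling from one step}\label{sec:samp}

Given $x$, draw independent labels $\xi_1,\xi_2,\ldots$ with $\PP(\xi_\ell=i)=x_i$ for $i\ge0$. Put two integers in the same block of $\Pi$ when they have the same nonzero label, and let $\Pi_n$ be the restriction of $\Pi$ to $[n]$. By Kingman's theory \cite[Chapter 2]{Ber06}, $x$ is almost surely the sequence of ranked frequencies of $\Pi$. Moreover, the functions $x\mapsto\PP(\Pi_n=\pi\mid x)$ are continuous on $\Pbar$ and span a dense subspace of $C(\Pbar)$.

Let $X$ have law $\mu$ and EPPF $p$. Sample $\Pi$ from $X$, and draw two extra labels. If these are equal, do nothing. Otherwise pool the two corresponding masses and the integers they carry; a zero label contributes no mass and no integers. Divide the pooled mass in proportions $V$ and $1-V$, and send the pooled integers independently to the two parts with these probabilities. This produces $X'$ with conditional law $Q(X,\cdot)$, together with a sample $\Pi'$ from $X'$. For distinct partitions $\pi,\pi'$ of $[n]$ define the flow
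\[
J_n(\pi,\pi'):=\PP(\Pi_n=\pi,\ \Pi'_n=\pi'),
\]
and set $J_n(\pi,\pi)=0$. Write $J^*(\pi,\pi'):=J(\pi',\pi)$. The flow $J_{n}$ is obtained from $J_{n+1}$ by summing over extensions, so
\begin{equation}\label{mono}
\|J_n-J_n^*\|_1\ \text{ is nondecreasing in }n .
\end{equation}

Call $\pi\neq\pi'$ \emph{neighbours} if $\pi'$ arises from $\pi$ by replacing a pair of blocks $\{A,B\}$ by a pair $\{A',B'\}$ with the same union, where one member of either pair may be empty. The two pairs are determined by $\pi$ and $\pi'$. Denote the four sizes by $a,b,a',b'$, and the list of sizes of the other blocks by $\bn$. Put
\[
m(a,b):=\E[V^a(1-V)^b]=\frac{(1-\alpha)_a(1-\alpha)_b}{(2-2\alpha)_{a+b}} .
\]

\begin{lem}\label{lem:flow}
The flow $J_n(\pi,\pi')$ vanishes unless $\pi$ and $\pi'$ are neighbours, and then
\begin{equation}\label{flow}
J_n(\pi,\pi')=4\,p(a+1,b+1,\bn)\,m(a',b').
\end{equation}
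The kernel $Q$ maps $C(\Pbar)$ into itself.
\end{lem}

\begin{proof}
The transition occurs exactly when the two extra labels join $A$ and $B$, in either order, and the pool is divided into $A'$ and $B'$, in either order. Here joining the empty set means forming a new singleton. This gives \eqref{flow}. Taking $\mu=\delta_x$ shows that $Q$ maps each sampling probability for $[n]$ to a linear combination of sampling probabilities for $[n]$ and $[n+2]$. Density gives the last claim.
\end{proof}

\subsection{An entropy identity}

For $u,v\ge0$ let $h(u|v)=u\log(u/v)-u+v$. This function is jointly convex and positively homogeneous, and $h(u|v)\ge(\sqrt u-\sqrt v)^2$. For arrays put $H(J|\bar J)=\sum h(J(\pi,\pi')|\bar J(\pi,\pi'))$.

The use of entropy to show that stationary states are reversible goes back to Holley \cite{Hol} and Holley and Stroock \cite{HS}. The identity \eqref{sym} below is the time reversal symmetry of the rate function for empirical flows \cite{BFG}. Comparison with a finite chain is also the starting point of \cite{DMZZ}, but we shall not need to know anything about how fast the finite chain mixes.

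\begin{lem}\label{lem:ent}
On a finite set, let $\bar R\ge0$ be rates such that $w(\pi)\bar R(\pi,\pi')$ is symmetric for some positive function $w$. Let $p\ge0$ and $\bar J(\pi,\pi')=p(\pi)\bar R(\pi,\pi')$. Let $J\ge0$ be balanced, meaning that $\sum_{\pi'}J(\pi,\pi')=\sum_{\pi'}J(\pi',\pi)$ for every $\pi$. Then
\[
\|J-J^*\|_1^2\le16\,\|J\|_1\,H(J|\bar J).
\]
\end{lem}

\begin{proof}
Assume that $H(J|\bar J)<\infty$. If $J(\pi,\pi')>0$, then $p(\pi)$ and $\bar R(\pi,\pi')$ are positive. By balance some flow leaves $\pi'$, so $p(\pi')>0$ too. On such pairs, $\log(\bar J^*/\bar J)=\varphi(\pi')-\varphi(\pi)$ with $\varphi=\log(p/w)$. Balance therefore gives $\sum J\log(\bar J^*/\bar J)=0$. Since $\bar J$ and $\bar J^*$ have the same total mass,
\begin{equation}\label{sym}
H(J|\bar J)=H(J|\bar J^*)=H(J^*|\bar J).
\end{equation}
Hence $\|\sqrt J-\sqrt{J^*}\|_2\le2H(J|\bar J)^{1/2}$. Since $\|\sqrt J+\sqrt{J^*}\|_2\le2\|J\|_1^{1/2}$, the Cauchy-Schwarz inequality finishes the proof.
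\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:inv}
For a probability measure $\mu$ on $\Pbar$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is invariant for the exchange process.
\item[(ii)] $\mu$ is reversible for the exchange process.
\item[(iii)] The EPPF of $\mu$ has the Gibbs form \eqref{gibbs}.
\item[(iv)] $\mu=\int_{[0,\infty]}\Q_s\,\nu(ds)$ for a probability measure $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (iii) and (iv) are equivalent by (F1), and (ii) implies (i). By \eqref{flow}, all the flows $J_n$ are symmetric if and only if
\begin{equation}\label{crit}
p(a+1,b+1,\bn)/m(a,b)\ \text{ depends on $a,b\ge0$ only through }a+b .
\end{equation}
Since $p$ is symmetric, this says that $p(n_1,\ldots,n_k)/\prod_j(1-\alpha)_{n_j-1}$ is unchanged when one element is moved between blocks and no block is emptied. Thus \eqref{crit} is equivalent to (iii). Symmetry of all the $J_n$ gives $(\Pi,\Pi')\overset{d}{=}(\Pi',\Pi)$, and hence (ii). It remains to prove that the $J_n$ are symmetric when $\mu$ is invariant.

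\emph{Step 1: removing the dust.} For the bounded function $f_q(x)=\sum_i(1-e^{-qx_i})$,
\begin{align*}
\G f_q(x)={}&\sum_{i\ne j}x_ix_j\,\E\big[e^{-qx_i}+e^{-qx_j}-2e^{-qV(x_i+x_j)}\big]\\
&+2x_0\sum_ix_i\,\E\big[1+e^{-qx_i}-2e^{-qVx_i}\big].
\end{align*}
This converges boundedly to $2x_0(1-x_0)$ as $q\to\infty$. Invariance forces $x_0\in\{0,1\}$ almost surely. The dust is conserved and $\Q_\infty$ has zero flow, so we may assume that $\mu(\Pin)=1$.

\emph{Step 2: a finite reversible chain.} For a block $A$ of $\Pi_n$, let $X_A$ be the mass from which it was sampled. Let $X_\emptyset$ be the total unseen mass. Then
\[
J_n(\pi,\pi')=\E[R;\ \Pi_n=\pi],\qquad R=4X_AX_B\,m(a',b').
\]
Fix $\varepsilon\in(0,1)$. Put $\kappa_0=\varepsilon$ and $\kappa_a=(a-\alpha)/n$ for $a\ge1$. For neighbours define
\[
\bar R(\pi,\pi')=4\kappa_a\kappa_b\,m(a',b').
\]
Let $w_0=1$ and $w_a=n\varepsilon(1-\alpha)_{a-1}$ for $a\geq 1$, and put $w(\pi)=\prod_{A\in\pi}w_{|A|}$. Then $w_a\kappa_a=\varepsilon(1-\alpha)_a$ for every $a\ge0$. It follows that $w(\pi)\bar R(\pi,\pi')$ is symmetric. Set $\bar J_n(\pi,\pi')=\PP(\Pi_n=\pi)\bar R(\pi,\pi')$.

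\emph{Step 3: the entropy is small.} Jensen's inequality gives
\[
h\big(J_n(\pi,\pi')|\bar J_n(\pi,\pi')\big)\le\E[h(R|\bar R);\ \Pi_n=\pi].
\]
For each unordered pair $\{A,B\}$, the numbers $4m(a',b')$ sum over the possible outcomes to at most $2$. Let $A$ and $B$ now range independently over $\Pi_n\cup\{\emptyset\}$. We have $\sum_AX_A=1$ and $\sum_A\kappa_{|A|}\le1+\varepsilon$, so
\begin{equation}\label{entbound}
H(J_n|\bar J_n)\le\E\sum_{A,B}h\big(X_AX_B\,|\,\kappa_{|A|}\kappa_{|B|}\big)
\le2\,\E\sum_AX_A\log\frac{X_A}{\kappa_{|A|}}+3\varepsilon .
\end{equation}
The term $A=\emptyset$ is at most $\log(1/\varepsilon)\,\E X_\emptyset$, which tends to zero.

For the other terms, condition on $X=x$ and let $N_i\sim\mathrm{Binomial}(n,x_i)$ count the labels equal to $i$. When $N_i\ge1$ we have $N_i-\alpha\ge(1-\alpha)(N_i+1)/2$. Also $\E[nx_i/(N_i+1)]\le1$. Hence
\begin{equation}\label{ui}
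\E\Big[\frac{nx_i}{N_i-\alpha};\ N_i\ge1\Big]\le\frac2{1-\alpha}.
\end{equation}
For $x_i>0$, the variables $\mathbb{I}_{\{N_i\ge1\}}\log^+(nx_i/(N_i-\alpha))$ are therefore uniformly integrable, and they tend to zero by the law of large numbers. Their means are bounded uniformly in $i$, $x$ and $n$. Multiply by $x_i$, sum over $i$ and integrate with respect to $\mu$. Dominated convergence shows that the right side of \eqref{entbound} has upper limit at most $3\varepsilon$.

\emph{Step 4.} Invariance makes $J_n$ balanced, and $\|J_n\|_1\le1$. Lemma~\ref{lem:ent} gives $\limsup_n\|J_n-J_n^*\|_1^2\le48\varepsilon$. The flow $J_n$ does not depend on $\varepsilon$, so this upper limit is zero. By \eqref{mono}, $J_n=J_n^*$ for every $n$.
\end{proof}

\begin{rem}
The beta law is forced by the symmetry \eqref{crit}. Suppose that \eqref{crit} holds for the moments $m$ of some symmetric law on $(0,1)$, and for a law $\mu$ that has at least three positive masses with positive probability. Then
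\[
r(a,b):=\frac{m(a+1,b)}{m(a,b+1)}=\frac{p(a+2,b+1,c+1)}{p(a+1,b+2,c+1)}
\]
satisfies $r(a,b)r(b,c)=r(a,c)$. So $r(a,b)=\omega_a/\omega_b$ for some positive sequence $\omega$, and $m(a+1,b)/m(a,b)=\omega_a/(\omega_a+\omega_b)$. Computing $m(a+1,b+1)$ in two ways shows that $\omega$ is affine. Hence the law is a symmetric beta law or the point mass at $1/2$. This is a form of Johnson's sufficientness argument \cite{Zab}.
\end{rem}

\section{A Riemann-Liouville conservation law}\label{sec:cons}

The following heuristic is not used in the proofs. The exchange \eqref{move} conserves the number of masses. A small mass $y$ waits for a time of order $1/y$, becomes large, and soon becomes small again, as in a trap model \cite{Bou}. If the large masses have local time $s(u)$ at time $u$, they emit masses that are still waiting at time $t$ at a rate proportional to $s(u)(t-u)^{\alpha-1}$. The total number emitted and still waiting should equal the number $Z_{2t}(x)$ of initial masses that have moved. This is an Abel equation for $s$, and its solution is $\cS_{2t}(x)$. The difficulty is to control the nonlinear corrections on all scales and for all initial states. For that we shall use two fractional integrals of different orders.

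\subsection{Mittag-Leffler test functions}

For $0<\beta<1$, $\tau>0$ and $w,y\ge0$, define
\begin{gather*}
\Psi_\beta(w):=\mathrm{E}_{1,1-\beta}(-w),\qquad
\psi^\beta_\tau(y):=\tau^{-\beta}\Psi_\beta(\tau y),\\
\phi^\beta_\tau(y):=y\,\tau^{1-\beta}\mathrm{E}_{1,2-\beta}(-\tau y)
=\frac{y}{\Gamma(1-\beta)}\int_0^\tau(\tau-q)^{-\beta}e^{-qy}\,dq .
\end{gather*}

\begin{lem}\label{lem:ml}
With constants depending only on $\alpha$ and $\beta$:
\begin{enumerate}
\item[(i)] $\phi^\beta_\tau(y)=\psi^\beta_\tau(0)-\psi^\beta_\tau(y)$ and $\partial_\tau\phi^\beta_\tau(y)=y\,\psi^\beta_\tau(y)$.
\item[(ii)] $|\Psi_\beta(w)|\le C(1+w)^{-1}$ and $\phi^\beta_\tau(y)\asymp\tau^{-\beta}\min(\tau y,1)$.
\item[(iii)] Uniformly in $w\ge0$,
\[
\E\Psi_\beta(Vw)=-c_\beta(1+w)^{\alpha-1}+O\big((1+w)^{-1}\big),
\]
where $c_\alpha=0$ and $c_\beta>0$ for $\alpha<\beta<1$.
\item[(iv)] $\E(1+Vw)^{-1}\le C(1+w)^{\alpha-1}$.
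\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) follows by comparing power series. The function
\[
\Gamma(1-\beta)\,\mathrm{E}_{1,2-\beta}(-w)=\int_0^1(1-u)^{-\beta}e^{-uw}\,du
\]
is positive and continuous, and equals $w^{-1}+O(w^{-2})$ as $w\to\infty$. Together with (i) this gives (ii).

Let $\Psi$ be any function with $|\Psi(w)|\le C(1+w)^{-1}$, and let $w\ge1$. Consider $\int_0^1\Psi(uw)u^{-\alpha}(1-u)^{-\alpha}du$ and use $|\Psi(uw)|\le C/(uw)$. The range $u>1/2$ contributes $O(1/w)$. So does the error made by replacing $(1-u)^{-\alpha}$ by $1$ on $u\le1/2$. So does the error made by then extending the integral to $(0,\infty)$. Therefore
\[
\E\Psi(Vw)=\frac{\Gamma(2-2\alpha)}{\Gamma(1-\alpha)^2}\,w^{\alpha-1}\int_0^\infty\Psi(y)y^{-\alpha}dy+O(1/w).
\]
Here $w^{\alpha-1}$ may be replaced by $(1+w)^{\alpha-1}$, and the resulting estimate is trivial for $w\le1$. This proves (iv). For (iii), Fubini's theorem gives
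\[
\int_0^\infty\phi^\beta_\tau(y)\,y^{-1-\alpha}dy=\frac{\Gamma(1-\alpha)\Gamma(\alpha)}{\Gamma(1+\alpha-\beta)}\,\tau^{\alpha-\beta}.
\]
Differentiate at $\tau=1$, which is justified by (i) and (ii). We obtain
\[
\int_0^\infty\Psi_\beta(y)\,y^{-\alpha}dy=(\alpha-\beta)\,\frac{\Gamma(1-\alpha)\Gamma(\alpha)}{\Gamma(1+\alpha-\beta)} .
\]
This is zero for $\beta=\alpha$ and negative for $\alpha<\beta<1$.
\end{proof}

For $x\in\Pin$ put
\[
\Phi^\beta_\tau(x):=\sum_i\phi^\beta_\tau(x_i)=(I_+^{1-\beta}D_\cdot(x))(\tau),
\]
so that $\Phi^\alpha_\tau=\Gamma(1+\alpha)\cS_\tau$. By Lemma~\ref{lem:ml},
\begin{equation}\label{comp}
\tau^{\beta}\Phi^\beta_\tau(x)\asymp Z_\tau(x)\asymp\sum_i\min(\tau x_i,1),
\qquad|\partial_\tau\Phi^\beta_\tau(x)|\le C\tau^{-\beta}.
\end{equation}

\begin{lem}\label{lem:div}
Each $\cS_\tau$ is continuous on $\Pbar$. For $x\in\Pin$ and $s\in[0,\infty]$, one has $\cS_\tau(x)\to s$ as $\tau\to\infty$ if and only if $x$ has $\alpha$-diversity $s$.
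\end{lem}

\begin{proof}
We have $D_q(x)=1-\sum_ix_i(1-e^{-qx_i})$, and the $i$th term is at most $q/i^2$. Hence $D_q$ is continuous, and so is $\cS_\tau$.

The cases $s=0$ and $s=\infty$ of the equivalence follow from \eqref{comp}. Let $0<s<\infty$. The semigroup property of the Riemann-Liouville operators gives $Z=I_+^\alpha\Phi^\alpha$. So $\Phi^\alpha_\tau\to\Gamma(1+\alpha)s$ implies $Z_\tau\sim s\tau^\alpha$. Conversely, if $Z_\tau\sim s\tau^\alpha$, the monotone density theorem \cite[Theorem 1.7.2]{BGT} gives $D_q\sim\alpha sq^{\alpha-1}$. Dominated convergence then gives $\Phi^\alpha_\tau\to\alpha\Gamma(\alpha)s$.
\end{proof}

\subsection{Trading time for resolution}

\begin{thm}\label{thm:cons}
Let $\eta=\alpha^2(1-\alpha)/2$. Let $g$ be a $C^2$ function on $[0,\infty)$ that is constant on some half-line $[M,\infty)$. There is a constant $C_g$ such that, for all $x\in\Pin$, $t\ge0$ and $q\ge1$,
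\begin{equation}\label{cons}
\big|\E_x\,g(\cS_q(X_t))-g(\cS_{q+2t}(x))\big|\le C_g\,q^{-\eta}.
\end{equation}
\end{thm}

\begin{proof}
By rescaling $g$ we may work with $\Phi_\tau:=\Phi_\tau^\alpha$ in place of $\cS_\tau$. Every admissible $g$ is the difference of two nondecreasing admissible functions, so we assume that $g$ is nondecreasing. Put
\[
\delta=\alpha(1-\alpha)/2,\qquad\beta=\alpha+\delta<1,\qquad W^\pm_\tau=\Phi^\alpha_\tau\pm\Phi^\beta_\tau .
\]
By \eqref{comp}, $|W^\pm_\tau-\Phi_\tau|\le C\tau^{-\delta}\Phi_\tau$. Choose $\tau_0\ge1$ so that $\Phi_\tau/2\le W^\pm_\tau\le2\Phi_\tau$ for $\tau\ge\tau_0$. Then
\begin{equation}\label{close}
|g(W^\pm_\tau)-g(\Phi_\tau)|\le C_g\tau^{-\delta},\qquad\tau\ge\tau_0,
\end{equation}
because the left side vanishes when $\Phi_\tau\ge2M$. Since $g$ is bounded, it suffices to treat $q\ge\tau_0$. From now on $\tau\ge\tau_0$, and $z_{ij}=x_i+x_j$.

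\emph{Step 1: the drift.} Let $b\in\{\alpha,\beta\}$. By Lemma~\ref{lem:ml}(i), the move \eqref{move} changes $\Phi^b_\tau$ by
\begin{equation}\label{jump}
\psi^b_\tau(x_i)+\psi^b_\tau(x_j)-\psi^b_\tau(Vz_{ij})-\psi^b_\tau((1-V)z_{ij}).
\end{equation}
Also $\partial_\tau\Phi^b_\tau=\sum_ix_i\psi^b_\tau(x_i)$. Since $\sum_{j\ne i}x_j=1-x_i$, the linear terms cancel and
\[
(\G-2\partial_\tau)\Phi^b_\tau=-2\sum_ix_i^2\,\psi^b_\tau(x_i)-2\sum_{i\ne j}x_ix_j\,\E\psi^b_\tau(Vz_{ij}).
\]
The first sum is $O(\tau^{-1-b})$ by Lemma~\ref{lem:ml}(ii). Apply Lemma~\ref{lem:ml}(iii) to the second sum, recalling that $c_\alpha=0$ and $c_\beta>0$. For both choices of sign we get
\[
\pm(\G-2\partial_\tau)W^\pm_\tau\ge-C\tau^{-1-\alpha}
+\tau^{-\alpha}\sum_{i\ne j}\frac{x_ix_j}{1+\tau z_{ij}}
\Big[2c_\beta\,\tau^{-\delta}(1+\tau z_{ij})^{\alpha}-C\Big].
\]
The bracket is nonnegative when $z_{ij}\ge\zeta:=C_1\tau^{\delta/\alpha-1}$, for a suitable constant $C_1\ge1$. Since $\zeta\ge1/\tau$, \eqref{comp} gives
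\begin{equation}\label{two}
\sum_ix_i\mathbb{I}_{\{x_i<\zeta\}}\le C\zeta\,\tau^\alpha\Phi_\tau,
\qquad
\sum_j\frac{x_j}{1+\tau x_j}\le C\tau^{\alpha-1}\Phi_\tau .
\end{equation}
The pairs with $z_{ij}<\zeta$ therefore contribute at least
\[
-C\tau^{-\alpha}\cdot\zeta\tau^\alpha\Phi_\tau\cdot\tau^{\alpha-1}\Phi_\tau=-C\tau^{-1-(1-\alpha)/2}\,\Phi_\tau^2 .
\]
We conclude that
\begin{equation}\label{drift}
\pm(\G-2\partial_\tau)W^\pm_\tau\ge-C(1+\Phi_\tau^2)\,\tau^{-1-\eta}.
\end{equation}

\emph{Step 2: the fluctuations.} Let $\Delta_{ij}$ be the change in $W^\pm_\tau$ under the move \eqref{move}. By \eqref{jump} and Lemma~\ref{lem:ml}(ii) and (iv), we have $|\Delta_{ij}|\le C$ and
\[
\E\Delta_{ij}^2\le C\tau^{-2\alpha}\big[(1+\tau x_i)^{\alpha-1}+(1+\tau x_j)^{\alpha-1}\big].
\]
Apply Jensen's inequality to the probability vector $(x_i)$, and then use \eqref{two}:
\begin{equation}\label{qv}
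\sum_{i\ne j}x_ix_j\,\E\Delta_{ij}^2
\le C\tau^{-2\alpha}\Big(\sum_i\frac{x_i}{1+\tau x_i}\Big)^{1-\alpha}
\le C\tau^{-1-\alpha^2}\,\Phi_\tau^{1-\alpha}.
\end{equation}

\emph{Step 3: integration.} If $W^\pm_\tau(x)$ exceeds $M$ by more than the bound on $|\Delta_{ij}|$, then $(\G-2\partial_\tau)g(W^\pm_\tau)$ vanishes at $x$. Otherwise $\Phi_\tau(x)\le C_g$. In that case Taylor's formula, the inequality $g'\ge0$, \eqref{drift} and \eqref{qv} apply. In both cases
\[
\pm(\G-2\partial_\tau)\,g(W^\pm_\tau)\ge-C_g\,\tau^{-1-\eta}.
\]
The jump rates, $g$ and $\partial_\tau g(W^\pm_\tau)$ are bounded. So we may apply Dynkin's formula to $g(W^\pm_{q+2(t-u)}(X_u))$ for $0\le u\le t$. It gives
\begin{align*}
\E_x\,g(W^+_q(X_t))&\ge g(W^+_{q+2t}(x))-C_gq^{-\eta},\\
\E_x\,g(W^-_q(X_t))&\le g(W^-_{q+2t}(x))+C_gq^{-\eta}.
\end{align*}
Since $\delta\ge\eta$, these two inequalities and \eqref{close} prove \eqref{cons}.
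\end{proof}

\section{Domains of attraction}\label{sec:main}

Let $\mu^x_t$ be the law of $X_t$ when $X_0=x$. Let $\mathrm{d}$ be any metric for weak convergence of probability measures on $\Pbar$.

\begin{thm}\label{thm:main}
The exchange process has the following properties.
\begin{enumerate}
\item[(i)] With $\cS_\tau$ as in \eqref{Stau},
\[
\lim_{t\to\infty}\ \sup_{x\in\Pin}\ \mathrm{d}\big(\mu^x_t,\ \Q_{\cS_{2t}(x)}\big)=0 .
\]
\item[(ii)] For each $x\in\Pin$, the limit points of $\mu^x_t$ as $t\to\infty$ are exactly the laws $\Q_s$ with
\[
\liminf_{\tau\to\infty}\cS_\tau(x)\le s\le\limsup_{\tau\to\infty}\cS_\tau(x).
\]
\item[(iii)] For $x\in\Pin$, the laws $\mu^x_t$ converge if and only if $x$ has an $\alpha$-diversity in $[0,\infty]$, and then the limit is $\Q_{S(x)}$. In particular, the domain of attraction of $\PD(\alpha|y)$ is $\{x:S(x)=y^{-\alpha}\}$.
\item[(iv)] If $X_0\in\Pin$ is random and almost surely has an $\alpha$-diversity, whose law is $\nu$, then the law of $X_t$ converges to $\int\Q_s\,\nu(ds)$.
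\end{enumerate}
\end{thm}

\begin{proof}
We first show that, for any sequence $x^{(k)}\in\Pin$ and any $s\in[0,\infty]$,
\begin{equation}\label{seq}
t_k\to\infty\ \text{ and }\ \cS_{2t_k}(x^{(k)})\to s
\quad\Longrightarrow\quad\mu^{x^{(k)}}_{t_k}\to\Q_s .
\end{equation}
By compactness we may assume that these laws converge to some $\mu$. Let $N$ be a Poisson$(t)$ variable. Since $\mu^x_t=\sum_n\PP(N=n)Q^n(x,\cdot)$,
\begin{equation}\label{smooth}
\|\mu^x_tQ-\mu^x_t\|\le\sum_{n\ge0}|\PP(N=n-1)-\PP(N=n)|=\E|N/t-1|\le t^{-1/2}
\end{equation}
in total variation. By Lemma~\ref{lem:flow}, $Q$ preserves continuity, so $\mu Q=\mu$. Theorem~\ref{thm:inv} gives $\mu=\int\Q_u\,\nu(du)$ for some $\nu$.

Let $g$ be as in Theorem~\ref{thm:cons}, extended continuously to $[0,\infty]$, and fix $q\ge1$. By \eqref{comp},
\[
|\cS_{q+2t_k}(x^{(k)})-\cS_{2t_k}(x^{(k)})|\le Cq\,t_k^{-\alpha}\to0 .
\]
The function $\cS_q$ is continuous, so we may let $k\to\infty$ in \eqref{cons}:
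\[
\Big|\int g(\cS_q)\,d\mu-g(s)\Big|\le C_g\,q^{-\eta}.
\]
Now let $q\to\infty$. Under $\Q_u$ we have $\cS_q\to u$ almost surely. This follows from (F2) and Lemma~\ref{lem:div} when $u<\infty$, and directly from \eqref{Stau} when $u=\infty$. Hence $\int g\,d\nu=g(s)$ for all admissible $g$, and so $\nu=\delta_s$. This proves \eqref{seq}.

The function $\tau\mapsto\cS_\tau(x)$ is continuous, so its limit points fill the interval in (ii). Thus \eqref{seq} and the compactness of $[0,\infty]$ give (ii). The laws $\Q_s$ are distinct by (F2), so (iii) follows from (ii) and Lemma~\ref{lem:div}. Statement (iv) follows by dominated convergence.

To prove (i), we check that $s\mapsto\Q_s$ is continuous on $[0,\infty]$. Let $s_k\to s$, and choose $x^{(k)}\in\Pin$ with diversity $s_k$. By (iii) and Lemma~\ref{lem:div}, we can choose $t_k\ge k$ so large that $\mathrm{d}(\mu^{x^{(k)}}_{t_k},\Q_{s_k})\le1/k$ and $\cS_{2t_k}(x^{(k)})\to s$. Then \eqref{seq} gives $\Q_{s_k}\to\Q_s$. If (i) failed along some sequence $(x^{(k)},t_k)$, we could pass to a subsequence on which $\cS_{2t_k}(x^{(k)})$ converges. This would contradict \eqref{seq} and the continuity just proved.
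\end{proof}

When the limit is carried by $\Pin$, that is when the limiting local time is finite, the convergence also holds in the $\ell^1$ topology.

\subsection{The mixing law as a time of observation}

The uniformity in Theorem~\ref{thm:main} lets the initial state vary with the time. In particular, all the extreme Gibbs laws appear, one after another, during the condensation of a large finite system.

\begin{cor}\label{cor:time}
Let $X^{N}$ be the exchange process started from $N$ masses equal to $1/N$, and put
\[
c=\frac12\Big(\frac{\sin\pi\alpha}{\pi\alpha}\Big)^{1/\alpha}.
\]
As $N\to\infty$:
\begin{enumerate}
\item[(i)] For each $y>0$, the law of $X^N$ at time $c\,yN^{1/\alpha}$ converges to $\PD(\alpha|y)$.
\item[(ii)] If $T$ is independent of $X^N$ and has law $\gamma$ on $(0,\infty)$, then the law of $X^N$ at time $c\,TN^{1/\alpha}$ converges to $\PK_\alpha(\gamma)$.
\end{enumerate}
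\end{cor}

\begin{proof}
Let $\tau=2cyN^{1/\alpha}$, so that $\tau/N\to\infty$. By Lemma~\ref{lem:ml}(i) and (ii), the initial state satisfies
\[
\cS_\tau=\frac{N\phi^\alpha_\tau(1/N)}{\Gamma(1+\alpha)}\sim\frac{N\tau^{-\alpha}}{\Gamma(1+\alpha)\Gamma(1-\alpha)}=y^{-\alpha}.
\]
Now \eqref{seq} gives (i), and integration with respect to $\gamma$ gives (ii).
\end{proof}

\begin{rem}
If $T$ has density proportional to $y^{-\theta}f_\alpha(y)$, the limit is $\PD(\alpha,\theta)$. If the density is proportional to $e^{-\lambda y^{-\alpha}}y^{-\theta}f_\alpha(y)$, the limit is the Mittag-Leffler function Gibbs law of \cite{HJL}.
\end{rem}

\subsection{The Brownian case $\alpha=\frac12$ and Kac's rotations}

When $\alpha=\frac12$, the variable $V$ is the squared cosine of a uniform angle. Write $x_i=v_i^2$, with $v$ on the unit sphere of $\ell^2$. The move \eqref{move} then rotates $(v_i,v_j)$ through a uniform angle, which is Kac's collision rule \cite{Kac}. Each unordered pair collides at rate $2v_i^2v_j^2$.

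The law $\PD(\frac12|\frac12\lambda^{-2})$ is that of the ranked excursion lengths of a Brownian bridge given local time $\lambda$, and it is also the law of the Aldous-Pitman fragmentation at time $\lambda$ \cite{AP,Pit03}. Let $F(z)=e^{-z^2}\int_0^ze^{u^2}du$ be Dawson's integral. Then $\mathrm{E}_{1,3/2}(-z^2)=2F(z)/(\sqrt\pi z)$, and $s=\sqrt2\lambda$. Theorem~\ref{thm:main} and Corollary~\ref{cor:time} take the following form.

\begin{cor}
Consider the ranked energies $v_i^2$ in this collision process.
\begin{enumerate}
\item[(i)] Uniformly in the initial velocities, their law at a large time $t$ is close to that of the Brownian excursion lengths given local time
\[
\lambda=\frac{2\sqrt2}{\pi}\sum_i|v_i(0)|\,F\big(\sqrt{2t}\,|v_i(0)|\big).
\]
\item[(ii)] Starting from $N$ equal energies, their law at time $uN^2$ converges to that of the Brownian excursion lengths given local time $1/(\pi\sqrt u)$.
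\end{enumerate}
\end{cor}

\section{Split-and-merge with equilibrium $\PD(\alpha|y)$}\label{sec:sm}

Fix $0<s<\infty$. Let $M_{ij}x$ be obtained from $x$ by merging $x_i$ and $x_j$. Consider the process on $\Pin$ with generator
\[
\mathcal{L}f(x)=\sum_{i\ne j}x_ix_j[f(M_{ij}x)-f(x)]+\rho_s\sum_ix_i^{2-\alpha}\,\E[f(x^i)-f(x)],
\qquad\rho_s=\frac{\alpha\Gamma(1-\alpha)}{\Gamma(2-2\alpha)}\,s .
\]
Merging is as in Vershik's chain, while the splitting rate $x_i^2$ and the uniform cut are replaced by their stable counterparts. Reversibility of $\Q_s$ is to be expected from the finite models of \cite{DGG}. The content of the next result is uniqueness and convergence.

\begin{thm}\label{thm:sm}
The law $\Q_s=\PD(\alpha|s^{-1/\alpha})$ is the only invariant law of this process on $\Pin$, and it is reversible. From every initial state in $\Pin$, the law at time $t$ converges to $\Q_s$.
\end{thm}

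\begin{proof}
\emph{Step 1: invariant laws are reversible.} Let $\mu$ be invariant. The total jump rate is at most $1+\rho_s$. Couple samples before and after a step of the kernel $I+\mathcal{L}/(1+\rho_s)$ as in Section~\ref{sec:samp}, and multiply the resulting flows by $1+\rho_s$. These flows $J_n$ are balanced and satisfy \eqref{mono}. Suppose that $\pi'$ arises from $\pi$ by merging nonempty blocks $A$ and $B$, of sizes $a$ and $b$. Then
\[
J_n(\pi,\pi')=2\,\E[X_AX_B;\ \Pi_n=\pi],\qquad
J_n(\pi',\pi)=2\rho_s\,m(a,b)\,\E[X_{A\cup B}^{2-\alpha};\ \Pi_n=\pi'],
\]
and there are no other transitions. Compare these with the rates
\[
\bar R(\pi,\pi')=2\kappa_a\kappa_b,\qquad
\bar R(\pi',\pi)=2\rho_s\,m(a,b)\,u_{a+b},\qquad
u_k:=n^{\alpha-2}\,\frac{\Gamma(k+2-2\alpha)}{\Gamma(k-\alpha)} .
\]
Direct substitution shows that they are reversible for $w(\pi)=\prod_{A\in\pi}\alpha sn^\alpha(1-\alpha)_{|A|-1}$.

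The contribution of the mergers to $H(J_n|\bar J_n)$ is bounded by the middle expression in \eqref{entbound}, for every $\varepsilon$. It therefore tends to zero. The contribution of the splits is at most
\[
\rho_s\int\sum_i\E\big[h(x_i^{2-\alpha}|u_{N_i});\ N_i\ge1\big]\,\mu(dx).
\]
We have $u_k\asymp(k/n)^{2-\alpha}$ for $k\ge1$, and the ratio of the two sides tends to $1$ as $k\to\infty$. Since $h(u|v)\le u\log^+(u/v)+v$, the variable in the $i$th term is at most
\[
Cx_i\big(1+\log^+(nx_i/N_i)\big)+CN_i/n .
\]
By \eqref{ui} it is uniformly integrable and has mean at most $Cx_i$. It tends to zero almost surely. So $H(J_n|\bar J_n)\to0$, and Lemma~\ref{lem:ent} and \eqref{mono} show that every $J_n$ is symmetric. In particular $\mu$ is reversible.

\emph{Step 2: identification.} For $a,b\ge1$ and $\bn=(n_1,\ldots,n_k)$, the symmetry of the flows reads
\begin{equation}\label{smid}
p(a+1,b+1,\bn)=\rho_s\,m(a,b)\int\sum x_i^{a+b+2-\alpha}\,x_{l_1}^{n_1}\cdots x_{l_k}^{n_k}\,\mu(dx),
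\end{equation}
where the sum is over distinct indices $i,l_1,\ldots,l_k$. For fixed $\bn$, each side is the moment $\int y^az^b$ of a finite measure on $(0,1]^2$. The two measures agree after multiplication by $yz$, and hence they agree. So \eqref{smid} holds for all $a,b\ge0$. This gives \eqref{crit}, and therefore $\mu=\int_{[0,\infty)}\Q_u\,\nu(du)$ by (F1).

Mergers and splits preserve the diversity. So the restriction of $\mu$ to $\{S\in I\}$ is invariant for each Borel set $I$, and it satisfies \eqref{smid}. Take $a=b=0$ and $\bn$ empty. By (F3) and a beta integral,
\[
\int\sum_{i\ne j}x_ix_j\,d\Q_u=\rho_u\int\sum_ix_i^{2-\alpha}\,d\Q_u ,
\]
and this also holds for $u=0$. Consequently
\[
\int_I(\rho_u-\rho_s)\Big(\int\sum_ix_i^{2-\alpha}\,d\Q_u\Big)\nu(du)=0
\]
for every $I$. Hence $\nu=\delta_s$.

\emph{Step 3: no dust is formed.} Let $q\ge1$. Merging $x_i$ and $x_j$ changes $D_q$ by
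\[
-x_ie^{-qx_i}(1-e^{-qx_j})-x_je^{-qx_j}(1-e^{-qx_i}).
\]
Since $\partial_qD_q=-\sum_ix_i^2e^{-qx_i}$ and $\sum_ix_i^3e^{-qx_i}\le Cq^{-2}$, the mergers contribute at most $2(1-D_q)\partial_qD_q+Cq^{-2}$ to $\mathcal{L}D_q$. A split into pieces $y\le z$ increases $D_q$ by at most $ye^{-qy}+qyze^{-qz}\le Cye^{-qy/2}$. The mass $x_i$ produces a smaller piece in $dy$ at rate at most $Cx_iy^{-\alpha}dy$. Hence
\[
\mathcal{L}D_q\le2(1-D_q)\,\partial_qD_q+Cq^{\alpha-2}.
\]
Fix $t$, and put $Y_r=D_{q+t-r}(X_r)$ for $0\le r\le t$, where $X$ now denotes the split-and-merge process. Because $\partial_qD_q\le0$, the drift of $Y$ is at most $C(q+t-r)^{\alpha-2}$ while $Y_r\le1/2$. Let $\sigma$ be the first time at which $Y$ exceeds $1/2$, or $t$ if there is no such time. Then $Y_t\le2Y_\sigma$, so optional stopping gives
\begin{equation}\label{tight}
\E_xD_q(X_t)\le2D_t(x)+Cq^{\alpha-1}.
\end{equation}

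\emph{Step 4: convergence.} For $x\in\Pin$ we have $D_t(x)\to0$ as $t\to\infty$. Let $\mu$ be any limit point on $\Pbar$ of the laws of $X_t$. By \eqref{tight} and continuity, $\int D_q\,d\mu\le Cq^{\alpha-1}$. Since $x_0\le D_q(x)$, it follows that $\mu(\Pin)=1$, and the convergence along the subsequence takes place in $\Pin$.

The operator $\mathcal{L}$ preserves bounded continuous functions on $\Pin$. Indeed, each move is continuous, and the array of rates is $\ell^1$-continuous in $x$. The argument \eqref{smooth}, applied to the kernel $I+\mathcal{L}/(1+\rho_s)$, shows that $\mu$ is invariant. By Step 2, $\mu=\Q_s$. Limit points exist by compactness, so $\Q_s$ is invariant and is the limit.
\end{proof}

\begin{rem}
The estimates \eqref{cons} and \eqref{tight} are quantitative. The convergence in Theorems~\ref{thm:main} and~\ref{thm:sm} is obtained by compactness, and we do not obtain a rate for it.
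\end{rem}

\end{document}
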